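# Sharp convergence bounds and scalable preconditioners for nonlinear ParaOpt

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-parallel ParaOpt algorithm was designed for nonlinear optimal control, but its convergence theory covers only linear dynamics. We prove convergence for semilinear and quasilinear parabolic problems, including the Navier–Stokes equations, with tracking or terminal-cost objectives. Near any sufficiently regular nondegenerate solution, the convergence factor equals Parareal's factor for the scalar test equation, up to a term that vanishes with the sub-interval length. For implicit Euler this factor is at most 0.2985, and we prove a matching lower bound. The nonlinearity need not be small or monotone, and the uncontrolled dynamics may be unstable. On short sub-intervals, ParaOpt also converges from every initial guess from which Newton's method converges through regular iterates. Finally, one fixed diagonalization-based preconditioner gives a bounded number of inner iterations. All estimates are uniform in the number of sub-intervals, and they depend on the horizon and the spatial dimension only through regularity and stability constants. Nonlinear ParaOpt is therefore weakly scalable.

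**Key words.** Nonlinear optimal control, ParaOpt algorithm, preconditioning, parallel-in-time

**MSC codes.** 49M15, 65F08, 65M55, 65Y05

## 1. Introduction

This paper concerns the time-parallel solution of

$$\min_{y,u}J(y,u)\quad\text{such that}\quad y'=g(y)+Bu\ \text{ on }[0,T],\qquad y(0)=y_{\rm init}.\tag{1.1}$$

The state lies in a Hilbert space, and $g$ may be a nonlinear differential operator or a discretization of one. With $\gamma>0$ and bounded control and observation operators $B$ and $B_{\rm o}$, the objective is

$$J(y,u)=\frac\gamma2\int_0^T\|u\|^2dt+\begin{cases}\text{Tracking }(\theta=0):&\frac12\int_0^T\|B_{\rm o}(y-y_{\rm d})\|^2dt,\\ \text{Terminal cost }(\theta=1):&\frac12\|y(T)-y_{\rm target}\|^2.\end{cases}\tag{1.2}$$

Setting $u=-B^*\lambda/\gamma$ gives the optimality system

$$\begin{aligned}y'&=g(y)-BB^*\lambda/\gamma,&y(0)&=y_{\rm init},\\-\lambda'&=g'(y)^*\lambda+(1-\theta)B_{\rm o}^*B_{\rm o}(y-y_{\rm d}),&\lambda(T)&=\theta\,(y(T)-y_{\rm target}).\end{aligned}\tag{1.3}$$

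Gander, Kwok, and Salomon [7] introduced ParaOpt as an analog of Parareal [14] for such systems. They analyzed linear diffusive problems with implicit Euler. Bouillon, Samaey, and Meerbergen [4] added tracking objectives, bounds that are generic in the propagators, and diagonalization-based preconditioners. They obtained weak scalability for linear diffusive problems and left the nonlinear case open. Since then, Kwok, Salomon, and Tognon [11] have analyzed Runge–Kutta propagators for linear-quadratic problems. Bonte et al. [3] have proposed and tested a nonlinear preconditioner, without a convergence analysis.

For linear parabolic initial-value problems, Parareal with an implicit-Euler coarse propagator has the convergence factor $0.298$ [8]; see [16] for its use in linear control. The extension to time-dependent operators and nonlinear equations is raised as a question in [21]. The classical nonlinear theory [6] uses Lipschitz constants that degenerate under mesh refinement. Li, Lin, Wu, and Zhou [12] recently recovered the linear factor for semilinear initial-value problems with a bounded reaction term. Their induction in time is not available for the boundary value problem (1.3).

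Other time decompositions have their own theory. Lu and Vanzan [15] prove weak scalability of a Schwarz method for linear parabolic control. Overlapping methods converge for nonlinear discrete-time problems [2, 17], provided that the overlap is long compared with the decay length of sensitivities.

We give a nonlinear convergence and scalability theory for ParaOpt. Section 2 recalls the algorithm. Section 3 states the convergence results, and Section 4 treats the preconditioner. The proofs are in Sections 5 and 6, and Section 7 concludes. The proofs use several established ideas: maximal regularity for quasilinear equations [19], freezing of coefficients, exponential weights for horizon-independent estimates [9], and the scalar Parareal estimate [8].

## 2. The ParaOpt algorithm

Split $[0,T]$ into $L$ sub-intervals $I_l=[T_{l-1},T_l]$ of length $\tau=\Delta T$. We assume $T\ge1$ and $\tau\le1/2$. The unknown $x=(y_l,\lambda_l)_{l=0}^L$ approximates the solution at the points $T_l$ and is required to satisfy the boundary conditions in (1.3). Its *input* and *output* on $I_l$ are

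$$a_l=(y_{l-1},\lambda_l),\qquad o_l=(y_l,\lambda_{l-1}).$$

A fine propagator $\mathcal R_l$ solves the differential equations (1.3) on $I_l$, exactly or approximately, and maps the input to the output. It is the pair $(\mathcal P,\mathcal Q)$ of [4]. The matching conditions are

$$f(x)_l:=o_l-\mathcal R_l(a_l)=0,\qquad l=1,\dots,L.$$

A cheaper coarse propagator $\tilde{\mathcal R}_l$ defines $\tilde f$ in the same way. ParaOpt is the inexact Newton iteration

$$\tilde f'(x^k)\,(x^{k+1}-x^k)=-f(x^k).\tag{2.1}$$

**Remark 2.1.** In [4, 7], the terminal condition is a row of $f$. It is linear, so it holds after one iteration. The entries $\lambda_0$ and, for tracking, $y_L$ do not influence the other entries.

An *increment* $e$ is a difference of two unknowns, so its entries satisfy $y_0=0$ and $\lambda_L=\theta y_L$. We arrange them in *chains* $(u_0,\dots,u_n)$ with $u_0=0$:

$$\begin{cases}\text{Tracking:}&(y_0,\dots,y_L)\ \text{ and }\ (\lambda_L,\dots,\lambda_0),\\\text{Terminal cost:}&(y_0,\dots,y_L=\lambda_L,\dots,\lambda_0).\end{cases}\tag{2.2}$$

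Step $j$ of a chain belongs to one sub-interval $l(j)$. It leads from a component $u_{j-1}$ of $a_{l(j)}$ to the same component $u_j$ of $o_{l(j)}$.

## 3. ParaOpt convergence

Section 3.1 describes the problems and propagators that we allow. Section 3.2 states the results, and Section 3.3 discusses them.

### 3.1. The nonlinear parabolic setting

Let $\Lambda\ge I$ be self-adjoint with compact inverse on a real Hilbert space $V$. Typical choices are $I-\Delta$ and its discretizations. Put $V_s=\operatorname{dom}\Lambda^s$, $\|v\|_s=\|\Lambda^sv\|_V$, and $X_s=V_s\times V_s$. Operators on $V$ act componentwise on pairs, and the entries of $x$ lie in $X_{1/2}$.

With $z=(y,\lambda)$ and $\partial z=(y',-\lambda')$, the differential equations in (1.3) read

$$\partial z+G(z,z)=b(t),\tag{3.1}$$

where $b=(0,-(1-\theta)B_{\rm o}^*B_{\rm o}y_{\rm d})$ and

$$G(z,z^\flat)=\big(-g(y)+BB^*\lambda^\flat/\gamma,\ -g'(y^\flat)^*\lambda-(1-\theta)B_{\rm o}^*B_{\rm o}y^\flat\big).$$

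The second argument marks the terms that a propagator may treat explicitly. Our theorems use only the following property of $G$.

**Assumption 3.1.** The map $G:X_1\times X_{1/2}\to X_0$ is $C^2$, with $\|G'(0)\|\le C$. For $\mathbf z=(z,z^\flat)$, write $\|\mathbf z\|_-=\|z\|_{1/2}+\|z^\flat\|_{1/2}$ and $\|\mathbf z\|_+=\|z\|_1+\|z^\flat\|_{1/2}$. Whenever $\|\mathbf z\|_-\le R$,

$$\|G''(\mathbf z)[\mathbf h,\mathbf k]\|_0\le C_R\big(\|\mathbf h\|_-\|\mathbf k\|_++\|\mathbf h\|_+\|\mathbf k\|_-+\|\mathbf z\|_+\|\mathbf h\|_-\|\mathbf k\|_-\big).\tag{3.2}$$

For an interval $I$, let $\|\zeta\|_{W(I)}^2=\int_I(\|\partial\zeta\|_0^2+\|\zeta\|_1^2)\,dt$. Let $W$ consist of the $\zeta=(\zeta_1,\zeta_2)$ with finite norm on $[0,T]$, $\zeta_1(0)=0$, and $\zeta_2(T)=\theta\zeta_1(T)$. Fix $\epsilon\in(0,1/2]$, and write $C^\epsilon(\cdot)$ for Hölder spaces on $[0,T]$.

**Definition 3.2.** A trajectory $z$ that satisfies the boundary conditions in (1.3) is *regular* if it has the following properties.

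- **(a) Smoothness.** We have $z\in C^\epsilon(X_1)$ and $b\in C^\epsilon(X_0)$. Both $\partial z$ and the defect $d=\partial z+G(z,z)-b$ belong to $C^\epsilon(X_\epsilon)$.
- **(b) Parabolicity.** The linearization $D(t)h=G'(z(t),z(t))(h,h)$ splits as $D(t)=K(t)+N(t)$. Here $K(t)\ge I$ is self-adjoint on $V$ with domain $V_1$, $K\in C^\epsilon(\mathcal L(V_1,V_0))$, and
$$c\|v\|_1\le\|K(t)v\|_0\le C\|v\|_1,\qquad\|N(t)h\|_\epsilon\le C\|h\|_{1-\epsilon}.$$
- **(c) Nondegeneracy.** The operator $\partial+D(t):W\to L^2(0,T;X_0)$ has a bounded inverse.

A *regular solution* is a regular trajectory with $d=0$.

We describe exact and discrete propagators together. Let $\mu$ be Lebesgue measure on $[0,1]$, or a probability measure with positive weights on a finite set of stages. Write $\bar v=\int v\,d\mu$. A propagator finds stage derivatives $v\in L^2(\mu;X_0)$ such that

$$v+G(Z,Z^\flat)=b_l,\qquad Z=a+\tau\mathcal Av,\qquad Z^\flat=a+\mathcal B(Z-a),\tag{3.3}$$

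and returns $\mathcal R_l(a)=a+\tau\bar v$. The operators $\mathcal A=\operatorname{diag}(\mathcal A_1,\mathcal A_2)$ and $\mathcal B=\operatorname{diag}(\mathcal B_1,\mathcal B_2)$ act on the stage index. At each stage, each component of $b_l$ is that of $b$ at some time in $I_l$. We always mean the locally unique solution of (3.3), which is constructed in Lemma 5.2.

**Assumption 3.3.** Both propagators have the form (3.3). Each $\mathcal B_i$ is the identity or a matrix with absolute row sums at most $C$. For real numbers $a$ and real-valued $v\in L^2(\mu)$,

$$2\langle\mathcal A_iv,v\rangle\ge\bar v^2,\qquad\|a+\mathcal A_iv\|_{L^\infty}^2\le C\big(a^2+\|v\|_{L^2}\|a+\mathcal A_iv\|_{L^2}\big).\tag{3.4}$$

The stability function $\varphi(s)=1-s\int(I+s\mathcal A_i)^{-1}1\,d\mu$ is the same for $i=1,2$. The fine and coarse stability functions $\varphi$ and $\tilde\varphi$ satisfy, for $s>0$,

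$$1-|\tilde\varphi(s)|\ge\frac{cs}{1+s},\qquad q(s):=\frac{|\varphi(s)-\tilde\varphi(s)|}{1-|\tilde\varphi(s)|},\qquad\rho_\infty:=\sup_{s>0}q(s)<1.\tag{3.5}$$

The next three lemmas give examples and are proven in Appendix A. We use the abbreviations FDTO (first discretize, then optimize) and FOTD (the reverse).

**Lemma 3.4.** *The following propagators have the form (3.3) and satisfy (3.4), uniformly in the number of steps $J$:*

1. *the exact solver;*
2. *FOTD implicit Euler;*
3. *FDTO discretizations by any algebraically stable Runge–Kutta method with positive weights and nodes in $[0,1]$.*

*If the coarse propagator is implicit Euler, and the fine one is exact or implicit Euler with more steps, then Assumption 3.3 holds with $\rho_\infty\le0.2985$.*

**Lemma 3.5.** *Assumption 3.1 holds in the following cases, and so does (b) along the stated trajectories.*

1. *Ordinary differential equations with $g\in C^3$, along trajectories that satisfy (a).*
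2. *The Allen–Cahn and incompressible Navier–Stokes equations with homogeneous Dirichlet conditions on a smooth bounded domain of dimension at most three, along trajectories that satisfy (a) with $\epsilon<1/4$. Control and observation may be restricted to Lipschitz subdomains.*
3. *Quasilinear diffusion, $g(y)=\nabla\cdot(\kappa(y)\nabla y)$ with smooth $\kappa>0$, on a torus of any dimension, along smooth trajectories and with $\epsilon\le1/4$. Here $B$ and $B_{\rm o}$ are multiplications by smooth functions.*

**Lemma 3.6.** *In the cases of Lemma 3.5, let $z$ solve (1.3) and put $Q_t(h)=(1-\theta)\|B_{\rm o}h\|^2+\langle\lambda(t),g''(y(t))[h,h]\rangle$.*

1. *Condition (c) holds under the second-order sufficient condition*
$$\theta\|\delta y(T)\|^2+\int_0^T\big(Q_t(\delta y)+\gamma\|\delta u\|^2\big)dt>0$$
*for all nonzero solutions of $\delta y'=g'(y)\delta y+B\delta u$, $\delta y(0)=0$.*
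2. *If $B=I$, the objective uses the norm of $V$, and $Q_t(h)\ge c\|h\|^2$, then (c) holds. Its constant depends only on $c$, $\gamma$, and the constants in (b), and not on $T$.*

From now on, $C$ and $c$ depend only on the *structural constants*. These are $\epsilon$ and the bounds in Assumptions 3.1 and 3.3 and Definition 3.2. There is no other dependence on $L$, $T$, or $\dim V$. We write $\simeq$ for two-sided bounds with such constants.

**Norms.** Put $\Pi=(I+\tau\Lambda)^{-1}$, $K_l=K(T_l)$, $N_l=N(T_l)$, and

$$|v|_K^2=\tau^{-1}\|v\|_0^2+\|K^{1/2}v\|_0^2,\qquad|v|=|v|_\Lambda,\qquad[v]=|v-\Pi v|.$$

A *weight* is a function $w>0$ on $[0,T]$ with $w(0)=w(T)$ whose logarithm is $\nu$-Lipschitz. The structural constant $\nu\in(0,1]$ is fixed in Lemma 5.4. With $w_l=w(T_l)$, we measure residuals $\varrho$ and increments $e$ by

$$\|\varrho\|_{R,w}^2=\sum_lw_l^2|\varrho_l|_{K_l}^2,\qquad\|e\|_{E,w}^2=\sum_lw_l^2E_l^2,\qquad E_l^2=|o_l-a_l|^2+[a_l]^2.$$

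The second norm is a discrete version of that of $W$. We omit $w$ when $w\equiv1$.

The subscript $w=*$ denotes the supremum over the weights $\exp(-\nu\operatorname{dist}(t-s,T\mathbb Z))$, $s\in[0,T]$. To interpret it, group consecutive sub-intervals into *windows* of length between $1/2$ and $2$. Each $*$-norm is then equivalent to the largest unweighted norm over a single window.

### 3.2. Convergence results

Let Assumptions 3.1 and 3.3 hold, and let $z$ be a regular solution with grid values $x^\circ$. Define

$$\rho^*=\max_l\ \sup_{\sigma\in\operatorname{eig}(K_l)}\frac{|\varphi(\tau\sigma)-\tilde\varphi(\tau\sigma)|}{1-|\tilde\varphi(\tau\sigma)|}\ \le\ \rho_\infty.\tag{3.6}$$

**Theorem 3.7.** *There are $\tau_0,\delta,C>0$, depending only on the structural constants, such that the following holds for $\tau\le\tau_0$.*

1. *The ball $\|x-x^\circ\|_{E,*}\le\delta$ contains exactly one zero $x^\star$ of $f$, and $\|x^\star-x^\circ\|_{E,*}\le C\tau^\epsilon$.*
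2. *From every $x^0$ in this ball, ParaOpt is well defined and converges to $x^\star$. For every weight $w$ and for $w=*$, we have $\|x^k-x^\star\|_{E,w}\simeq\|f(x^k)\|_{R,w}$ and*
$$\|f(x^{k+1})\|_{R,w}\le\Big(\rho^*+C\tau^{\epsilon/2}+C\|f(x^k)\|_{R,*}\Big)\|f(x^k)\|_{R,w}.\tag{3.7}$$
*The factor in parentheses never exceeds $(1+\rho_\infty)/2$.*
3. *Suppose that each system (2.1) is solved only to a relative residual $\eta\le(1-\rho_\infty)/8$ in $\|\cdot\|_{R,*}$. Then part 2 remains true for $w=*$, with $2\eta$ added to the factor.*

*Proof.* See Section 5. ∎

The number $\rho^*$ cannot be improved for any problem in the class.

**Theorem 3.8.** *Let $S=I-f'(x^\star)\tilde f'(x^\star)^{-1}$ be the linearized iteration operator on residuals. For $\tau\le\tau_0$ and $k\ge1$,*

$$(\rho^*)^k-Ck\tau^{\epsilon/2}\le\|S^k\|_R\le(\rho^*+C\tau^{\epsilon/2})^k.$$

*Proof.* See Section 6.1. ∎

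For distant initial guesses, we compare ParaOpt with Newton's method for (3.1), that is, with sequential quadratic programming. With damping factors $t_k\in(0,1]$, this method reads

$$z^{k+1}=z^k+\zeta^k,\qquad(\partial+D^k)\zeta^k=-t_kd^k,\qquad\zeta^k\in W,\tag{3.8}$$

where $D^k$ and $d^k$ belong to $z^k$.

**Theorem 3.9.** *There is a structural constant $\delta'>0$ with the following property. Suppose that the iterates $z^0,\dots,z^n$ of (3.8) are regular and that $\|z^n-z\|_{W(I)}\le\delta'$ on all unit intervals $I\subset[0,T]$. Start ParaOpt from the grid values of $z^0$, and use the same damping in its first $n$ steps.*

*Then, for $\tau\le\tau_1$ and $k\le n$, the iterate $x^k$ is within $C_1\tau^\epsilon$ of the grid values of $z^k$ in $\|\cdot\|_{E,*}$, and Theorem 3.7 applies from step $n$ on. The constants $\tau_1,C_1>0$ depend only on $n$ and on the structural constants of $z,z^0,\dots,z^n$.*

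*Proof.* See Section 6.2. ∎

### 3.3. Interpreting the convergence results

Formula (3.6) involves only the principal part of the equation and the two stability functions. The objective, the control operator, and all lower-order terms enter only through the remainder.

Take an exact fine propagator, and suppose that the eigenvalues of $K(T)$ obey a Weyl law. Ratios of consecutive eigenvalues then tend to one, so $\rho^*\to\rho_\infty$ as $\tau\to0$. For a one-step implicit-Euler coarse propagator, Theorem 3.8 gives

$$\lim_{\tau\to0}\|S^k\|_R^{1/k}=\max_{s>0}\frac{1-(1+s)e^{-s}}s=0.2984\ldots\qquad\text{for every }k.$$

Control of a three-dimensional viscous flow thus has the same limiting factor as Parareal for the heat equation. The search for better coarse propagators, proposed in [4], becomes a scalar problem in this limit. For example, two-stage Lobatto IIIC gives $\rho_\infty\approx0.082$ [12]. For a fixed system of ordinary differential equations, $\rho^*=O(\tau)$.

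There are two ways to enter the ball in Theorem 3.7. Part 1, applied with both propagators coarse, shows that the ball contains a solution of the coarse problem. Theorem 3.9, which is in the spirit of the mesh-independence principle [1], allows any starting point from which Newton's method converges through regular iterates.

Unlike the linear bounds in [4], our results require $\tau$ to be small. The threshold depends on quantities such as $\gamma$ and the viscosity. We have not optimized the exponent $\epsilon/2$.

## 4. Diagonalization-based preconditioners

Theorem 3.7 bounds the number of outer iterations. Weak scalability also requires a bound on the inner iterations for (2.1), whose blocks now vary with $l$ and $k$.

### 4.1. Formulating the preconditioner

We use alpha-circulant matrices, following [4, 20]. Let $\mathsf C(\alpha)$ have $-1$ on its first sub-diagonal, $-\alpha$ in its top-right corner, and zeros elsewhere. On each chain $(u_1,\dots,u_n)$ of (2.2), define

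$$P(\alpha)=I\otimes I+\mathsf C(\alpha)\otimes\Pi.\tag{4.1}$$

A scaled fast Fourier transform diagonalizes $\mathsf C(\alpha)$, with eigenvalues $c_j$ of modulus $|\alpha|^{1/n}$. Applying $P(\alpha)^{-1}$ therefore takes two transforms per chain and $2L$ independent solves with operators $(1+c_j)I+\tau\Lambda$.

Unlike the averaged preconditioner of [3], $P(\alpha)$ does not depend on the iterate. For terminal cost, it retains the coupling at $t=T$ by treating the state and the adjoint as one chain. The scaling $\alpha=O(\tau^{1/2})$ used below appears in [13]. Robust time-parallel preconditioning by norm equivalence is developed in [18]. Both works concern initial-value problems.

### 4.2. Convergence results

Let $M=\tilde f'(x)P(\alpha)^{-1}$, and let $M^*$ be its adjoint for the computable Hilbert norm $(\sum_l|\varrho_l|^2)^{1/2}$. Starting from $h^0=0$, consider the inner iteration

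$$\varrho^j=f(x)+\tilde f'(x)h^j,\qquad h^{j+1}=h^j-\beta P(\alpha)^{-1}M^*\varrho^j.\tag{4.2}$$

**Theorem 4.1.** *There are structural constants $c_0,\beta_0>0$ such that the following holds for $0<\alpha\le c_0\tau^{1/2}$, $0<\beta\le\beta_0$, and every iterate $x$ in Theorem 3.7. The condition number of $M$ is at most $C$, and*

$$\|\varrho^j\|_{R,*}\le Ce^{-c\beta j}\|f(x)\|_{R,*}.$$

*Proof.* See Section 6.3. ∎

Combining this with part 3 of Theorem 3.7 gives the scaling result.

**Corollary 4.2.** *In the setting of Theorem 3.7, ParaOpt with a fixed number of steps (4.2) per iteration reaches $\|x^k-x^\star\|_{E,*}\le\mathrm{tol}$ in $O(\log(1/\mathrm{tol}))$ iterations. For $\beta=\beta_0$, the number of inner steps and the implied constant depend only on the structural constants.*

Each iteration consists of a bounded number of independent solves per sub-interval and a bounded number of Fourier transforms of parallel depth $O(\log L)$. This covers both scaling regimes of [4]: fixed $T$ with $\tau\to0$, and fixed $\tau$ with $T\to\infty$. The second requires structural constants that are uniform in $T$; Lemma 3.6 gives a criterion for (c). Likewise, the iteration counts are mesh-independent for spatial discretizations with uniform structural constants.

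## 5. Proof of Theorem 3.7

We first approximate both Jacobians by explicit operators that differ only in their stability functions. We then compare these operators and show that they inherit the nondegeneracy of the continuous problem. In Sections 5.1–5.4, $z$ is any regular trajectory, $x^\circ$ denotes its grid values, and $\tau$ is below a structural threshold.

### 5.1. Properties of the norms

On an eigenmode of $\Lambda$ with eigenvalue $\sigma\ge1$, put $\hat\sigma=\tau\sigma$. The squared norms $|\cdot|^2$ and $[\cdot]^2$ then have the multipliers $(1+\hat\sigma)/\tau$ and $\tau\sigma^2/(1+\hat\sigma)$. Hence

$$\begin{gathered}\tau^{1/2}\|a\|_{1/2}\le\sqrt2\,[a],\qquad\tau^{1/2}\|\Pi a\|_1\le[a]\le\min\big(\|a\|_{1/2},\tau^{1/2}\|a\|_1\big),\\|\tau\Pi\omega|\le\tau^{1/2}\|\omega\|_0,\qquad\|\omega-\Pi\omega\|_0=\tau\|\Pi\omega\|_1\le\tau^\epsilon\|\omega\|_\epsilon.\end{gathered}\tag{5.1}$$

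Also, $[a]^2=\min\{\|a'\|_{1/2}^2+\tau\|a''\|_1^2:a=a'+a''\}$. By (b) and interpolation, replacing $\Lambda$ by $K(t)$ therefore changes $\|\cdot\|_{1/2}$, $|\cdot|$, and $[\cdot]$ into uniformly equivalent norms. Interpolating the symmetric operator $K(t)-K(t')$ with its adjoint gives

$$|v|_{K(t)}\le(1+C|t-t'|^\epsilon)\,|v|_{K(t')}.\tag{5.2}$$

We also need two trace estimates. For every window $\mathcal J$,

$$\max_{l\in\mathcal J}\|a_l\|_{1/2}^2\le C\sum_{l\in\mathcal J}E_l^2.\tag{5.3}$$

If $e$ consists of the grid values of $\zeta\in W$, then

$$E_l\le C\|\zeta\|_{W(I_l)}.\tag{5.4}$$

It suffices to check these for a single mode. If $\hat\sigma\ge1$, then $|\cdot|\le2[\cdot]$ and (5.3) is immediate. If $\hat\sigma\le1$, multiply

$$\max_j u_j^2\le2\tau\sum_j u_j^2+\sum_j|u_j^2-u_{j-1}^2|$$

by $\sigma$ and apply Young's inequality.

For (5.4), the endpoint values of a scalar function $u$ on $I_l$ satisfy $u^2\le\tau^{-1}\|u\|_{L^2}^2+2\|u\|_{L^2}\|u'\|_{L^2}$. Multiplying by $\min(\sigma,\tau\sigma^2)$ bounds $[a_l]$ and $[o_l]$, and thus $|o_l-a_l|$ if $\hat\sigma\ge1$. If $\hat\sigma\le1$, then $|o_l-a_l|^2\le2\|u'\|_{L^2}^2$.

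### 5.2. The propagators

For stage functions, put $\|r\|_\tau=\tau^{1/2}\|r\|_{L^2(\mu;X_0)}$. Let $\mathcal Z$ be the space of pairs $\xi=(a,v)\in X_{1/2}\times L^2(\mu;X_0)$ for which $Z=a+\tau\mathcal Av$ lies in $L^2(\mu;X_1)$. We use the two norms

$$p(\xi)=[a]+\|v\|_\tau+\|\Lambda Z\|_\tau,\qquad m(\xi)=\|a\|_{1/2}+p(\xi).$$

By (5.1), $p\le m\le C\tau^{-1/2}p$.

**Lemma 5.1.** *Let $K$ be $\Lambda$ or some $K(t)$. The map $\xi\mapsto(a,v+KZ)$ is a bijection from $\mathcal Z$ onto $X_{1/2}\times L^2(\mu;X_0)$, and*

$$|\tau\bar v|+\sup\|Z-a\|_{1/2}\le Cp(\xi),\qquad p(\xi)\le C\big([a]+\|v+KZ\|_\tau\big).\tag{5.5}$$

*Moreover, for every $\omega\in X_\epsilon$,*

$$|a+\tau\bar v-\varphi(\tau K)a-\tau\Pi\omega|\le C\big(\|v+KZ-\omega\|_\tau+\tau^{1/2+\epsilon}\|\omega\|_\epsilon\big).\tag{5.6}$$

*Proof.* Expand in eigenvectors of $K$, consider one component of one mode, and put $r=v+\sigma Z$. Then $(I+\hat\sigma\mathcal A)v=r-\sigma a$. By (3.4), $\mathcal A$ is accretive and bounded from $L^2(\mu)$ to $L^\infty(\mu)$. The equation therefore has a unique solution, and $\|v\|\le\|r\|+\|\sigma a\|$ in $L^2(\mu)$.

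If $\hat\sigma\le1$, then $\tau\sigma^2a^2\le2[a]^2$. This bounds $\|v\|_\tau$ and $\|\sigma Z\|_\tau$ by $C([a]+\|r\|_\tau)$. The two other quantities in (5.5) are at most $C\|v\|_\tau$.

For any $\hat\sigma$, (3.4) gives $2\tau\langle v,Z\rangle\ge(a+\tau\bar v)^2-a^2$. Expanding $\|r\|^2$ yields

$$\|v\|_\tau^2+\|\sigma Z\|_\tau^2+\sigma(a+\tau\bar v)^2\le\sigma a^2+\|r\|_\tau^2.\tag{5.7}$$

The second part of (3.4) gives $\sigma\|Z\|_{L^\infty}^2\le C(\sigma a^2+\|v\|_\tau\|\sigma Z\|_\tau)$. If $\hat\sigma\ge1$, then $\sigma a^2\le2[a]^2$, so all quantities are again bounded by $C([a]+\|r\|_\tau)$. Summing squares over the modes proves (5.5).

The solution with input $a$ and $r=0$ has output $\varphi(\tau K)a$. By (5.1), the pair $(0,\Pi\omega)$ satisfies $\|v+KZ-\omega\|_\tau\le C\tau^{1/2+\epsilon}\|\omega\|_\epsilon$. Subtract both from $\xi$ and apply (5.5) to obtain (5.6). ∎

Applying the lemma to solutions with $r=0$, we find

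$$|\varphi(\tau K(t))a-a|\le C[a],\qquad|\varphi(\tau K(t))a-\varphi(\tau K(t'))a|\le C|t-t'|^\epsilon[a].\tag{5.8}$$

Define $n_l(a)=\tau\Pi N_l\Pi a$. By (b) and (5.1),

$$\tau^{1/2}\|N_l\Pi a\|_\epsilon+|n_l(a)|\le C[a],\qquad[n_l(a)]\le C\tau^\epsilon[a].\tag{5.9}$$

The next lemma shows that, to leading order, the lower-order terms contribute the same operator $n_l$ to every propagator.

**Lemma 5.2.** *Let $a^\circ$ be the input of $x^\circ$ on $I_l$. There is a structural $\delta_1>0$ such that (3.3) has a locally unique solution for $\|a-a^\circ\|_{1/2}\le\delta_1$. On this ball, $\mathcal R_l$ is $C^1$ and*

$$|\mathcal R_l'(a)h-\varphi(\tau K_l)h+n_l(h)|\le C\mathcal E,\tag{5.10}$$

*where $\mathcal E=(\tau^\epsilon+\|a-a^\circ\|_{1/2})[h]+[a-a^\circ]\,\|h\|_{1/2}$. In addition,*

$$|f(x^\circ)_l-\tau\Pi d(T_l)|\le C\tau^{1/2+\epsilon}.\tag{5.11}$$

*The same statements hold for the coarse propagator.*

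*Proof.* Put $\mathcal F(\xi)=v+G(Z,Z^\flat)-b_l$ and $\mathbf Z=(Z,Z^\flat)$. By (5.5) and (5.1),

$$\sup\|\mathbf Z\|_-\le Cm(\xi),\qquad\Big(\tau\int\|\mathbf Z\|_+^2\,d\mu\Big)^{1/2}\le Cp(\xi).\tag{5.12}$$

*An approximate solution.* Let $z_l=z(T_l)$, $\omega_l=b(T_l)-G(z_l,z_l)=(\partial z-d)(T_l)$, and $\xi^\circ=(a^\circ,\Pi\omega_l)$. By (a) and (5.1), all stage values $Z$ and $Z^\flat$ of $\xi^\circ$ lie within $C\tau^\epsilon$ of $z_l$ in $X_1$. Hence

$$m(\xi^\circ)\le C,\qquad p(\xi^\circ)\le C\tau^{1/2},\qquad\|\mathcal F(\xi^\circ)\|_\tau\le C\tau^{1/2+\epsilon}.$$

*The derivative at $\xi^\circ$.* We claim that, for all $\xi\in\mathcal Z$,

$$\|\mathcal F'(\xi^\circ)\xi-(v+K_lZ+N_l\Pi a)\|_\tau\le C\tau^\epsilon p(\xi).\tag{5.13}$$

Moving the argument of $G'$ to $(z_l,z_l)$ costs $C\tau^\epsilon p(\xi)$, by (3.2) and (5.12). Replacing $Z^\flat$ by $Z$ costs $C\tau^{1/2}\sup\|Z^\flat-Z\|_{1/2}\le C\tau^{1/2}p(\xi)$. This leaves $v+K_lZ+N_lZ$. Now

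$$\|\Lambda(Z-\Pi a)\|_\tau\le Cp(\xi),\qquad\|Z-\Pi a\|_\tau=\tau\|\mathcal Av+\Lambda\Pi a\|_\tau\le C\tau p(\xi).$$

Interpolation and (b) give $\|N_l(Z-\Pi a)\|_\tau\le C\tau^\epsilon p(\xi)$, which proves (5.13). By Lemma 5.1, (5.9), and a Neumann series, the map $\xi\mapsto(a,\mathcal F'(\xi^\circ)\xi)$ is bijective, and

$$p(\xi)\le C\big([a]+\|\mathcal F'(\xi^\circ)\xi\|_\tau\big).\tag{5.14}$$

*The nonlinear equation.* Let $\xi_1,\xi_2$ lie in the unit $m$-ball around $\xi^\circ$, and put $\Delta=\xi_1-\xi_2$. By (3.2) and (5.12), $\mathcal F$ is $C^1$ and

$$\begin{aligned}\|(\mathcal F'(\xi_1)-\mathcal F'(\xi_2))\xi\|_\tau\le C\big(&m(\Delta)p(\xi)+p(\Delta)m(\xi)\\&+(p(\xi_1)+p(\xi_2))\,m(\Delta)m(\xi)\big).\end{aligned}$$

In particular, $\mathcal F'$ is uniformly Lipschitz for the norm $m$. For $\xi_2=\xi^\circ$ we have $p(\xi_1)+p(\xi_2)\le C\tau^{1/2}+p(\Delta)$, so the last term is dominated by the other two:

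$$\|(\mathcal F'(\xi^\circ+\Delta)-\mathcal F'(\xi^\circ))\xi\|_\tau\le C\big(m(\Delta)p(\xi)+p(\Delta)m(\xi)\big).\tag{5.15}$$

Apply the inverse function theorem to $\xi\mapsto(a,\mathcal F(\xi))$ in the norm $m$. For small $\delta_1$ and $\tau$, it gives a $C^1$ solution $\xi(a)=\xi^\circ+\Delta$, unique in an $m$-ball of structural radius. Writing $\dot\xi=\xi'(a)h$, we have

$$m(\Delta)\le C(\|a-a^\circ\|_{1/2}+\tau^{1/2+\epsilon}),\qquad m(\dot\xi)\le C\|h\|_{1/2}.$$

This is the only solution for which $p(\xi)$ is small, so it does not depend on the reference trajectory.

*The estimates.* Taylor's formula, (5.14), and (5.15) give $p(\Delta)\le C([a-a^\circ]+\tau^{1/2+\epsilon}+m(\Delta)p(\Delta))$. Absorbing the last term,

$$p(\Delta)\le C([a-a^\circ]+\tau^{1/2+\epsilon}).\tag{5.16}$$

Since $\mathcal F'(\xi(a))\dot\xi=0$, the same two inequalities give $p(\dot\xi)\le C([h]+p(\Delta)\|h\|_{1/2})$, and then $\|\mathcal F'(\xi^\circ)\dot\xi\|_\tau\le C\mathcal E$. Now (5.10) follows from (5.13) and from (5.6) with $\omega=-N_l\Pi h$.

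For $a=a^\circ$, (5.16) and (5.5) give $|\mathcal R_l(a^\circ)-a^\circ-\tau\Pi\omega_l|\le C\tau^{1/2+\epsilon}$. Put $\Theta=\int_{I_l}\partial z\,dt$, which is the output of $x^\circ$ minus its input. By (a) and (5.1),

$$|\Theta-\tau\Pi\,\partial z(T_l)|\le\tau^{1/2}\|\Theta\|_1+\tau^{-1/2}\|\Theta-\tau\,\partial z(T_l)\|_0\le C\tau^{1/2+\epsilon}.\tag{5.17}$$

Subtracting these two estimates proves (5.11). ∎

Define the operators

$$(A_\varphi e)_l=o_l-\varphi(\tau K_l)a_l+n_l(a_l),\qquad A=A_\varphi,\qquad\tilde A=A_{\tilde\varphi}.$$

They satisfy $|(A_\varphi e)_l|\le CE_l$, by (5.8) and (5.9). Square (5.10), sum over each window using (5.3), and then sum over the windows. For $\|x-x^\circ\|_{E,*}\le c$, this gives

$$\|(f'(x)-A)h\|_{R,w}+\|(\tilde f'(x)-\tilde A)h\|_{R,w}\le C\big(\tau^\epsilon+\|x-x^\circ\|_{E,*}\big)\|h\|_{E,w}.\tag{5.18}$$

### 5.3. Comparing the fine and coarse operators

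The term $n_l$ is not small compared with the rest of $\tilde A$. It is significant only on modes with small $\hat\sigma$, however, and there $q(\hat\sigma)$ is small. This is why it drops out of the convergence factor.

**Lemma 5.3.** *Let $\varphi$ and $\tilde\varphi$ be convex combinations of stability functions of propagators that satisfy (3.4). Assume the first inequality in (3.5), and define $q$ and $\rho^*$ from $\varphi$ and $\tilde\varphi$ as before. Then $\rho^*\le C$ and, uniformly in $\nu\le1$,*

$$\|(A_{\tilde\varphi}-A_\varphi)e\|_{R,w}\le\rho^*\|A_{\tilde\varphi}e\|_{R,w}+C\tau^{\epsilon/2}\|e\|_{E,w}.$$

*Proof.* Every stability function satisfies $|\varphi|\le1$ by (5.7), and $|\varphi(s)-1+s|\le Cs^2$ by its definition. These bounds and (5.8) pass to convex combinations. Hence $q(s)\le Cs/(1+s)$. For $K=K_l$, it follows that

$$|q(\tau K)v|_K\le\rho^*|v|_K\qquad\text{and}\qquad|q(\tau K)v|_K\le C[v].\tag{5.19}$$

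Fix a chain $(u_0,\dots,u_n)$, and write $K_j,w_j,E_j$ for the quantities on sub-interval $l(j)$. Let $\varrho_j$ and $n_j$ be the components of $A_{\tilde\varphi}e$ and $n_{l(j)}(a_{l(j)})$ that belong to step $j$. Then

$$u_j-\tilde\varphi(\tau K_j)u_{j-1}=\varrho_j-n_j,$$

and the corresponding component of $(A_{\tilde\varphi}-A_\varphi)e$ is $(\varphi-\tilde\varphi)(\tau K_j)u_{j-1}$.

For $i\in\mathbb Z$, let $\chi^{(i)}(j)=\cos\big(\frac\pi2(\tau^{1/2}j-i)\big)$ if $|\tau^{1/2}j-i|\le1$, and zero otherwise. Then $\sum_i\chi^{(i)}(j)^2=1$. Let $\mathcal I_i$ contain the steps within distance one of the support of $\chi^{(i)}$. Their times differ by at most $C\tau^{1/2}$.

Fix $i$, and let $K$ be one of the $K_j$ with $j\in\mathcal I_i$. Put $\chi_j=w_j\chi^{(i)}(j)$ and $U_j=\chi_{j+1}u_j$ for $0\le j<n$. Then $U_0=0$ and $U_j-\tilde\varphi(\tau K)U_{j-1}=\chi_j\varrho_j+\Gamma_j$, where

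$$\Gamma_j=-\chi_jn_j+\chi_j\big(\tilde\varphi(\tau K_j)-\tilde\varphi(\tau K)\big)u_{j-1}+(\chi_{j+1}-\chi_j)u_j.$$

Estimate the three terms by (5.9), by (5.8), and by $|\chi_{j+1}-\chi_j|\le C\tau^{1/2}w_{j+1}$, respectively. Since $[\cdot]\le|\cdot|$,

$$\sum_j[\Gamma_j]^2\le C\tau^\epsilon F_i^2,\qquad F_i^2:=\sum_{j\in\mathcal I_i}w_j^2E_j^2.$$

On each eigenmode of $K$, the solution operator of the recurrence has $\ell^2$ norm at most $1/(1-|\tilde\varphi(\hat\sigma)|)$. Together with (5.19), this gives

$$\begin{aligned}\Big(\sum_j|(\varphi-\tilde\varphi)(\tau K)U_{j-1}|_K^2\Big)^{1/2}&\le\Big(\sum_j|q(\tau K)(\chi_j\varrho_j+\Gamma_j)|_K^2\Big)^{1/2}\\&\le\rho^*\Big(\sum_j\chi_j^2|\varrho_j|_K^2\Big)^{1/2}+C\tau^{\epsilon/2}F_i.\end{aligned}$$

Now insert $U_{j-1}=\chi_ju_{j-1}$ and replace $K$ by $K_j$ in the first and last expressions. By (5.2), (5.8), and $|\varrho_j|\le CE_j$, this costs another $C\tau^{\epsilon/2}F_i$. Finally, apply Minkowski's inequality over $i$ and over the chains. Each step lies in a bounded number of the sets $\mathcal I_i$, so the lemma follows. ∎

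### 5.4. Stability of the coarse operator

**Lemma 5.4.** *For a sufficiently small structural $\nu$, the operator $\tilde A$ is bijective and $\|\tilde Ae\|_{R,w}\simeq\|e\|_{E,w}$ for all weights.*

*Proof.* The upper bound is already known. Put $\mathcal D=\partial+D(t)$. Multiplication by $w$ preserves $W$, and $\|\mathcal D(w\zeta)-w\mathcal D\zeta\|_0\le\nu\|w\zeta\|_0$ pointwise. For small $\nu$, condition (c) therefore gives

$$\sum_lw_l^2\|\zeta\|_{W(I_l)}^2\le C\int_0^Tw^2\|\mathcal D\zeta\|_0^2\,dt.\tag{5.20}$$

Let $A^{\rm ex}$ be the matching operator of $\mathcal D\zeta=0$ with exact propagators. By (a) and (3.2), $D$ is Hölder continuous with values in $\mathcal L(X_1,X_0)$. Hence (5.13) holds with $v+D(t)Z$ in place of $\mathcal F'(\xi^\circ)\xi$. The local problems are thus uniquely solvable. By (5.6),

$$|(A^{\rm ex}e-A_{\varphi_0}e)_l|\le C\tau^\epsilon[a_l],\qquad\varphi_0(s)=e^{-s}.\tag{5.21}$$

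If $A^{\rm ex}e=0$, the local solutions join to an element of the kernel of $\mathcal D$, so $e=0$. To prove surjectivity, take a residual $\varrho$. On $I_l$, with $s=t-T_{l-1}$, define

$$\zeta^{\rm c}(t)=\Big(\tfrac s\tau\,e^{-(\tau-s)\Lambda}\varrho_{l,1},\ \big(1-\tfrac s\tau\big)e^{-s\Lambda}\varrho_{l,2}\Big).$$

This function has input $0$ and output $\varrho_l$. Integrating mode by mode gives $\|\zeta^{\rm c}\|_{W(I_l)}\le C|\varrho_l|$.

Let $\zeta\in W$ satisfy $\mathcal D\zeta=\mathcal D\zeta^{\rm c}$ on every $I_l$, and let $e$ be its grid values. Then $\zeta-\zeta^{\rm c}$ solves the homogeneous local problem with input $a_l$ and output $o_l-\varrho_l$. Thus $A^{\rm ex}e=\varrho$. By (5.4) and (5.20), $\|e\|_{E,w}\le C\|\varrho\|_{R,w}$. By (5.21), $A_{\varphi_0}$ also has a uniformly bounded inverse.

For $\vartheta\in[0,1]$, the function $\varphi_\vartheta=(1-\vartheta)\varphi_0+\vartheta\tilde\varphi$ satisfies the first inequality in (3.5) uniformly. Lemma 5.3 for the pair $(\varphi_0,\varphi_\vartheta)$ gives

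$$c\|e\|_{E,w}\le\|A_{\varphi_0}e\|_{R,w}\le C\|A_{\varphi_\vartheta}e\|_{R,w}+C\tau^{\epsilon/2}\|e\|_{E,w}.$$

For small $\tau$, the operators $A_{\varphi_\vartheta}=(1-\vartheta)A_{\varphi_0}+\vartheta\tilde A$ are therefore uniformly bounded below. The method of continuity shows that $\tilde A$ is bijective. ∎

### 5.5. The nonlinear iteration

Now let $z$ be a regular solution. All estimates below hold for every weight and, by taking suprema, for $w=*$.

Since $\rho^*\le\rho_\infty<1$, Lemmas 5.3 and 5.4 give $\|Ah\|_{R,w}\simeq\|h\|_{E,w}$. By (5.18), there is a structural $\delta_2>0$ such that $\tilde f'(x)$ is bijective on the ball $\|x-x^\circ\|_{E,*}\le\delta_2$. On this ball,

$$\|\tilde f'(x)h\|_{R,w}\simeq\|h\|_{E,w},\qquad\|f(x)-f(x')\|_{R,w}\simeq\|x-x'\|_{E,w}.\tag{5.22}$$

A window contains at most $2/\tau$ sub-intervals, so (5.11) gives $\|f(x^\circ)\|_{R,*}\le C\tau^\epsilon$. Hence

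$$\|x-x^\circ\|_{E,*}\le C(\|f(x)\|_{R,*}+\tau^\epsilon)\tag{5.23}$$

on the same ball.

Consider a step $h$ with $\tilde f'(x)h=-f(x)+\varrho$, where $\|\varrho\|_{R,*}\le\eta\|f(x)\|_{R,*}$. By (5.22), $\|h\|_{E,*}\le C\|f(x)\|_{R,*}$. If $x$ and $x+h$ lie in the ball, then

$$f(x+h)=\varrho+\int_0^1\big(f'(x+th)-\tilde f'(x)\big)h\,dt.$$

Replace the integrand by $(A-\tilde A)h$ using (5.18), and apply Lemma 5.3. Then replace $\tilde Ah$ by $\tilde f'(x)h$, again using (5.18). With (5.22) and (5.23), we obtain

$$\|f(x+h)\|_{R,w}\le\|\varrho\|_{R,w}+\big(\rho^*+C\tau^{\epsilon/2}+C\|f(x)\|_{R,*}\big)\|f(x)-\varrho\|_{R,w}.\tag{5.24}$$

Choose $\delta$ small relative to $\delta_2$ and $1-\rho_\infty$, and then choose $\tau_0$ small. We show by induction that

$$\|x^k-x^\circ\|_{E,*}\le\delta_2/2,\qquad\|f(x^k)\|_{R,*}\le\|f(x^0)\|_{R,*}\le C(\delta+\tau^\epsilon).$$

This holds for $k=0$. If it holds for $k$, the next step has norm at most $\delta_2/2$, so (5.24) applies. The factor in parentheses is at most $(1+\rho_\infty)/2$. The residual thus contracts by a factor of at most $(1+\rho_\infty)/2+2\eta\le(3+\rho_\infty)/4$. By (5.23), $x^{k+1}$ again lies within $\delta_2/2$ of $x^\circ$.

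The steps decay geometrically, so the iterates converge to a zero $x^\star$ of $f$. Uniqueness and the error equivalence follow from (5.22), and the distance to $x^\circ$ from (5.23). Finally, (5.24) gives (3.7) and its inexact version. ∎

**Remark 5.5 (Parareal).** Deleting the adjoint component gives the same theorem for quasilinear initial-value problems. It also holds for the classical Parareal update $\tilde f(x+h)=\tilde f(x)-f(x)$. Indeed, (5.18) and the contraction principle give a solution $h$ with $\|h\|_{E,w}\le C\|f(x)\|_{R,w}$. Then $f(x+h)=\int_0^1(f'-\tilde f')(x+th)h\,dt$, and (5.24) follows as before. Near regular solutions, this extends the linear Parareal factor to time-dependent and solution-dependent principal parts.

## 6. Proofs of Theorems 3.8, 3.9, and 4.1

### 6.1. Proof of Theorem 3.8

Put $S_0=(\tilde A-A)\tilde A^{-1}$. By (5.18) and Lemma 5.4, $\|S-S_0\|_R\le C\tau^\epsilon$. Lemma 5.3 gives the upper bound, and in particular $\|S\|_R\le1$.

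For the lower bound, we construct approximate eigenvectors. Fix an eigenpair $(\sigma,\psi)$ of some $K_l$. Let $\varsigma=\pm1$ satisfy $\tilde\varphi(\hat\sigma)=\varsigma|\tilde\varphi(\hat\sigma)|$, and put

$$\kappa=\varsigma\,\frac{\varphi(\hat\sigma)-\tilde\varphi(\hat\sigma)}{1-|\tilde\varphi(\hat\sigma)|}.$$

Then $|\kappa|=q(\hat\sigma)<1$, and $|\kappa\psi|\le C[\psi]$ by (5.19).

Let $n=\lceil\tau^{-1/2}\rceil$, and choose $j_0$ with $0\le j_0\le l\le j_0+n\le L$. Put $\chi_j=\sin(\pi(j-j_0)/n)$ for $j_0\le j\le j_0+n$, and $\chi_j=0$ otherwise. Define an increment $e$ by $y_j=\varsigma^j\chi_j\psi$ and $\lambda_j=0$. It satisfies $\|e\|_E^2\ge cn[\psi]^2$.

By (5.8), replacing $K_j$ by $K_l$ costs $C\tau^{\epsilon/2}[\psi]$ in each nonzero block. After this replacement, the $j$th block of $(\tilde A-A)e-\kappa\tilde Ae$ is

$$-\kappa\varsigma^j(\chi_j-\chi_{j-1})(\psi,0)-\kappa\,n_j(a_j).$$

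The first term has norm at most $C\tau^{1/2}[\psi]$. For the second, (b), (5.1), and interpolation give

$$|n_j(a_j)|\le C\tau^{1/2}\|\Pi\psi\|_{1-\epsilon}\le C(\tau|\psi|)^\epsilon[\psi]^{1-\epsilon}.$$

Since $|\kappa|\le|\kappa|^\epsilon$, it follows that $|\kappa\,n_j(a_j)|\le C\tau^\epsilon[\psi]$.

Sum over the at most $n$ nonzero blocks and put $\varrho=\tilde Ae$. Lemma 5.4 gives $\|(S-\kappa)\varrho\|_R\le C\tau^{\epsilon/2}\|\varrho\|_R$. By telescoping, $\|(S^k-\kappa^k)\varrho\|_R\le Ck\tau^{\epsilon/2}\|\varrho\|_R$. Taking the supremum over $l$ and $\sigma$ proves the lower bound. ∎

### 6.2. Proof of Theorem 3.9

We use common values of $\epsilon$ and $\nu$ for the finitely many trajectories. Let $x^{\circ,k}$ denote the grid values of $z^k$. Fix $k<n$, and apply Sections 5.1–5.4 along $z^k$. Put $\zeta=\zeta^k$ and $e=x^{\circ,k+1}-x^{\circ,k}$. By (5.4), $\|e\|_{E,*}\le C$.

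The inputs of $e$ satisfy $\|a_l-\zeta(T_l)\|_1\le C\tau^\epsilon$. By (3.8), $K_l\zeta(T_l)=-(t_kd^k+\partial\zeta+N\zeta)(T_l)$ is bounded in $X_\epsilon$. The following three relations hold up to errors of $|\cdot|$-norm at most $C\tau^{1/2+\epsilon}$:

$$o_l-a_l\approx\tau\Pi\,\partial\zeta(T_l),\qquad a_l-\tilde\varphi(\tau K_l)a_l\approx\tau\Pi K_l\zeta(T_l),\qquad n_l(a_l)\approx\tau\Pi N_l\zeta(T_l).$$

The first is (5.17) for $\zeta$. The second is (5.6) with $\xi=(a_l,0)$ and $\omega=K_l\zeta(T_l)$. The third follows from $\|\Pi a_l-\zeta(T_l)\|_{1-\epsilon}\le C\tau^\epsilon$. Adding them and using (3.8) and (5.11), we obtain

$$\|\tilde Ae+t_kf(x^{\circ,k})\|_{R,*}\le C\tau^\epsilon.$$

Suppose that $\|x^k-x^{\circ,k}\|_{E,*}\le C_k\tau^\epsilon$, which holds for $k=0$. For small $\tau$, (5.18) and Lemma 5.4 show that $\tilde f'(x^k)$ has a uniformly bounded inverse and that

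$$\|\tilde f'(x^k)e+t_kf(x^k)\|_{R,*}\le C(1+C_k)\tau^\epsilon.$$

The damped ParaOpt step therefore differs from $e$ by at most $C(1+C_k)\tau^\epsilon$, which completes the induction. By (5.4), $\|x^n-x^\circ\|_{E,*}\le C\delta'+C_n\tau^\epsilon$, where $C$ belongs to $z$ alone. This is at most $\delta$ for small $\delta'$ and $\tau$. ∎

### 6.3. Proof of Theorem 4.1

The operator $P(0)$ is $\tilde A$ for $D=K=\Lambda$ and one implicit-Euler step. This problem satisfies (c), by (A.1) below. After decreasing $\nu$ and $\tau_0$ if needed, Lemma 5.4 shows that $P(0)$ is bijective with $\|P(0)e\|_{R,w}\simeq\|e\|_{E,w}$.

The only nonzero entry of $(P(\alpha)-P(0))e$ in each chain is $-\alpha\Pi u_n$. The first and last steps of a chain lie on $I_1$ or $I_L$, and $w_1\simeq w_L$. By (5.1), (5.3), and $\|o_l\|_{1/2}\le\|a_l\|_{1/2}+E_l$,

$$\|(P(\alpha)-P(0))e\|_{R,w}\le C\alpha\tau^{-1/2}\|e\|_{E,w}.$$

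For small $c_0$, a Neumann series and (5.22) show that $M$ and $M^{-1}$ are uniformly bounded for every weight.

For the rest of the proof, use the equivalent norms in which $|\cdot|$ replaces $|\cdot|_{K_l}$. The inner residuals satisfy $\varrho^{j+1}=H\varrho^j$ with $H=I-\beta MM^*$. For small $\beta_0$, we have $\|H\|_R\le1-c\beta$. Since $1/w$ is a weight whenever $w$ is, duality gives $\|H\|_{R,w}\le1+C\beta$. The three-lines theorem, applied to $s\mapsto w^sHw^{-s}$, yields

$$\|H\|_{R,w^\vartheta}\le(1-c\beta)^{1-\vartheta}(1+C\beta)^\vartheta\le e^{-c\beta/2}$$

for a small structural $\vartheta>0$. Thus $H$ contracts the $*$-norm defined with $\vartheta\nu$ in place of $\nu$. That norm is equivalent to $\|\cdot\|_{R,*}$, because both are equivalent to the maximum over windows. ∎

## 7. Conclusions

We have extended the convergence and scalability theory of ParaOpt to nonlinear parabolic control.

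- Near a regular solution, ParaOpt contracts with the scalar Parareal factor, up to a remainder that vanishes with $\Delta T$. This factor is sharp for each problem.
- On short sub-intervals, ParaOpt follows Newton's method and inherits its successful initial guesses.
- One alpha-circulant preconditioner, independent of the iterate, bounds the number of inner iterations. The complete algorithm is weakly scalable.

The analysis requires a self-adjoint principal part and a regular trajectory. It does not cover rough initial data or control constraints, and it is not uniform as $\gamma$ or the viscosity tends to zero. The inner bound is for an iteration on the normal equations. We have not proven a corresponding bound for GMRES.

## Appendix A. Properties of some propagators and equations

### A.1. Proof of Lemma 3.4

The exact solver has $\mathcal A_1v(s)=\int_0^sv$, $\mathcal A_2=\mathcal A_1^*$, and $\mathcal B=I$. For $Z=a+\mathcal A_1v$, the identity $Z(s)^2=a^2+2\int_0^svZ$ gives (3.4). Reversing time treats $\mathcal A_2$.

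Now take $J$ steps of a Runge–Kutta method with coefficients $\mathsf a_{ik}$ and weights $\mathsf b_i>0$. Give stage $i$ of each step the measure $\mathsf b_i/J$. Let $y_j$, $Z_j$, and $v_j$ be the step values, stage vectors, and stage derivatives, with $y_0=a$.

Algebraic stability means that the matrix $(\mathsf b_i\mathsf a_{ik}+\mathsf b_k\mathsf a_{ki}-\mathsf b_i\mathsf b_k)$ is positive semidefinite. It gives

$$y_j^2-y_{j-1}^2\le2J^{-1}\langle v_j,Z_j\rangle_{\mathsf b}.$$

Summing with $a=0$ proves the first part of (3.4). For general $a$, summing gives $y_j^2\le a^2+2\|v\|_{L^2}\|Z\|_{L^2}$. The stage equations imply

$$\|Z_j\|_{\mathsf b}^2\le y_{j-1}^2+CJ^{-1}\|v_j\|_{\mathsf b}\|Z_j\|_{\mathsf b}\le y_{j-1}^2+C\|v\|_{L^2}\|Z\|_{L^2},$$

which proves the second part.

In an FDTO discretization, the adjoint is integrated backward with the coefficients $\mathsf b_k\mathsf a_{ki}/\mathsf b_i$ [10]. This method has the same algebraic stability matrix. Moreover, $\mathcal A_2=\mathcal A_1^*$ and $\mathcal B=I$, so the two stability functions agree. FOTD implicit Euler has the same $\mathcal A$ as FDTO implicit Euler, with $Z_j=(y_j,\lambda_{j-1})$ and $Z_j^\flat=(y_{j-1},\lambda_j)$. Its $\mathcal B_i$ are shift matrices.

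For the last statement, $e^{-s}\le\varphi(s)\le\tilde\varphi(s)\le1/(1+s)$. Hence $q(s)\le(1-(1+s)e^{-s})/s\le0.2985$; see [8]. ∎

### A.2. Proof of Lemma 3.5

In case 1, take $V=\mathbb R^M$ and $K=\Lambda=I$.

For Allen–Cahn, $g(y)=\Delta y+y-y^3$. Take $V=L^2$ and $K=\Lambda=I-\Delta$. The nonlinear terms are bounded trilinear maps from $H_0^1$ to $L^2$, which gives (3.2). The operator $N(t)$ consists of multiplications by $H^2$ functions and by indicator functions of Lipschitz sets. These are bounded on $V_\epsilon=H^{2\epsilon}$ for $\epsilon<1/4$.

For Navier–Stokes, let $V$ be the solenoidal subspace of $L^2$, with Leray projection $\mathbb P$. Let $K=\Lambda$ be the identity plus the viscous Stokes operator. Up to sign, the nonlinear terms are

$$\mathbb P(y\cdot\nabla)y\qquad\text{and}\qquad\mathbb P(\nabla\lambda+\nabla\lambda^\top)y^\flat.$$

They are bilinear, and $\|h\,\nabla k\|_{L^2}\le\|h\|_{L^6}\|\nabla k\|_{L^3}\le C\|h\|_{1/2}\|k\|_1$ gives (3.2). For $z(t)$ bounded in $H^2$, the Sobolev product rules show that their linearizations map $H^{2-2\epsilon}$ to $H^{2\epsilon}$. Finally, $\mathbb P$ maps $H^{2\epsilon}$ to $V_\epsilon=H^{2\epsilon}\cap V$ for $\epsilon<1/4$ [5].

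In case 3, take $\Lambda=I-\Delta$ and $V=H^s$ with the norm $\|\Lambda^{s/2}\cdot\|_{L^2}$, where the integer $s$ exceeds half the dimension. We have

$$g(y)=\kappa(y)\Delta y+\kappa'(y)\nabla y\cdot\nabla y,\qquad g'(y^\flat)^*\lambda=\kappa(y^\flat)\Delta\lambda.$$

Since $H^s$ is an algebra and second derivatives appear linearly, (3.2) holds. The operator

$$K(t)=\Lambda^{-s/2}\big(I-\nabla\cdot\kappa(y(t))\nabla\big)\Lambda^{s/2}$$

is self-adjoint on $V$, and has domain $H^{s+2}$ by elliptic regularity. It has the same principal symbol as $D(t)$. Hence $N(t)$ has order one, which gives (b) for $\epsilon\le1/4$. ∎

### A.3. Proof of Lemma 3.6

For a constant operator $K$ as in (b) and $\zeta\in W$, expanding the square in $L^2(0,T;X_0)$ gives

$$\|\partial\zeta+K\zeta\|^2=\|\partial\zeta\|^2+\|K\zeta\|^2+(1-\theta)\|K^{1/2}\zeta_1(T)\|_0^2+\|K^{1/2}\zeta_2(0)\|_0^2.\tag{A.1}$$

The operator $\partial+K$ is also surjective, since one can solve first for $\zeta_1$ and then for $\zeta_2$. It therefore satisfies (c) uniformly in $T$.

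Apply (A.1) to the pieces of a partition of unity in time with a small fixed width, freezing $K(t)$ on each piece. Absorbing $N$ by interpolation gives

$$\|\zeta\|_W\le C\big(\|(\partial+D)\zeta\|_{L^2(X_0)}+\|\zeta\|_{L^2(X_0)}\big),\tag{A.2}$$

with $C$ independent of $T$. The same holds along the continuous path $\partial+K(\vartheta t)+\vartheta N(t)$, $\vartheta\in[0,1]$. The embedding $W\subset L^2(X_0)$ is compact, so all these operators are semi-Fredholm. Their index is zero, as it is at $\vartheta=0$. Hence injectivity of $\partial+D$ implies (c).

Let $\zeta=(\delta y,\delta\lambda)\in W$ satisfy $(\partial+D)\zeta=(r_1,r_2)$, and put $\delta u=-B^*\delta\lambda/\gamma$. Integrating $\frac d{dt}\langle\delta y,\delta\lambda\rangle$ in the inner product of the objective gives

$$\theta\|\delta y(T)\|^2+\int_0^T\big(Q_t(\delta y)+\gamma\|\delta u\|^2\big)dt=\int_0^T\big(\langle r_1,\delta\lambda\rangle-\langle r_2,\delta y\rangle\big)dt.$$

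In part 1, $r=0$ forces $\delta u=0$ and $\delta y=0$. The backward equation then gives $\delta\lambda=0$, which proves injectivity. In part 2, the identity gives $\|\zeta\|_{L^2(X_0)}\le C\|r\|_{L^2(X_0)}$ uniformly in $T$, and (A.2) completes the proof. ∎

## References

[1] E. L. Allgower, K. Böhmer, F. A. Potra, and W. C. Rheinboldt, *A mesh-independence principle for operator equations and their discretizations*, SIAM J. Numer. Anal., 23 (1986).

[2] L. Bhan, M. W. Mahoney, and S. Na, *An adaptive, parallel, and inexact Newton method for large-scale nonlinear optimal control*, arXiv:2609.33206, 2026.

[3] C. Bonte, A. Bouillon, G. Samaey, and K. Meerbergen, *Efficient parallel inversion of ParaOpt preconditioners*, arXiv:2412.02425, 2024.

[4] A. Bouillon, G. Samaey, and K. Meerbergen, *Diagonalization-based preconditioners and generalized convergence bounds for ParaOpt*, arXiv:2304.09235, 2023.

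[5] H. Fujita and H. Morimoto, *On fractional powers of the Stokes operator*, Proc. Japan Acad., 46 (1970).

[6] M. J. Gander and E. Hairer, *Nonlinear convergence analysis for the parareal algorithm*, in Domain Decomposition Methods in Science and Engineering XVII, Springer, 2008.

[7] M. J. Gander, F. Kwok, and J. Salomon, *ParaOpt: A parareal algorithm for optimality systems*, SIAM J. Sci. Comput., 42 (2020), pp. A2773–A2802.

[8] M. J. Gander and S. Vandewalle, *Analysis of the parareal time-parallel time-integration method*, SIAM J. Sci. Comput., 29 (2007).

[9] L. Grüne, M. Schaller, and A. Schiela, *Abstract nonlinear sensitivity and turnpike analysis and an application to semilinear parabolic PDEs*, arXiv:2008.13001, 2020.

[10] W. W. Hager, *Runge-Kutta methods in optimal control and the transformed adjoint system*, Numer. Math., 87 (2000), pp. 247–282.

[11] F. Kwok, J. Salomon, and D. N. Tognon, *Convergence of ParaOpt for general Runge-Kutta time discretizations*, manuscript, giref.ulaval.ca/~fkwok/docs/Accepted_ParaOpt_RK_project.pdf.

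[12] G. Li, Q. Lin, S.-L. Wu, and Z. Zhou, *Linear convergence of parareal algorithm for semilinear parabolic equations*, arXiv:2606.03516, 2026.

[13] X.-L. Lin and M. Ng, *An all-at-once preconditioner for evolutionary partial differential equations*, SIAM J. Sci. Comput., 43 (2021).

[14] J.-L. Lions, Y. Maday, and G. Turinici, *Résolution d'EDP par un schéma en temps « pararéel »*, C. R. Acad. Sci. Paris Sér. I Math., 332 (2001).

[15] L.-D. Lu and T. Vanzan, *Weak scalability of time parallel Schwarz methods for parabolic optimal control problems*, arXiv:2603.07768, 2026.

[16] T. P. Mathew, M. Sarkis, and C. E. Schaerer, *Analysis of block parareal preconditioners for parabolic optimal control problems*, SIAM J. Sci. Comput., 32 (2010).

[17] S. Na, S. Shin, M. Anitescu, and V. M. Zavala, *On the convergence of overlapping Schwarz decomposition for nonlinear optimal control*, IEEE Trans. Automat. Control, 67 (2022).

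[18] M. Neumüller and I. Smears, *Time-parallel iterative solvers for parabolic evolution equations*, arXiv:1802.08126, 2018.

[19] J. Prüss and G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.

[20] S.-L. Wu, *Toward parallel coarse grid correction for the parareal algorithm*, SIAM J. Sci. Comput., 40 (2018).

[21] J. Yang, Z. Yuan, and Z. Zhou, *Robust convergence of parareal algorithms with arbitrarily high-order fine propagators*, arXiv:2109.05203, 2021.
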